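\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bro}{\bar\rho}
\newcommand{\dif}{\partial}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\su}{\mathsf u}
\newcommand{\sm}{\mathsf m}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\allowdisplaybreaks

\title{A criterion for tangent bicharacteristics at a spectral transition of the Hamilton map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a hyperbolic symbol vanishing to order two on a manifold of any codimension, near a point where its Hamilton map changes type. Bernardi and Nishitani gave a sufficient condition for a bicharacteristic to arrive tangentially at such a point. We give a necessary and sufficient one: an explicit quadratic polynomial has a nonzero real root. No additional hypothesis is needed at points of low degeneracy, and every finite order of degeneracy is covered when the spectrum is purely imaginary. For real analytic symbols we characterize the absence of tangent bicharacteristics in an open set, for arbitrary transitions.
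\end{abstract}

\noindent Key words and phrases: Hamilton map and flow, spectral transition, tangent bicharacteristic, non-effectively hyperbolic operator.

\noindent AMS 2020 classification: Primary 35L15; Secondary 35L80, 34D05.

\section{Introduction}

Ivrii and Petkov \cite{IP} and H\"ormander \cite{Ho77} showed how the Cauchy problem at a double characteristic depends on the Hamilton map and on the lower order terms. When that map has no nonzero real eigenvalue, the bicharacteristics that approach the double characteristics also matter. They obstruct the factorization on which the energy estimates of \cite{Iv} rest, and they can destroy $C^\infty$ well-posedness even under the Levi condition \cite{BN08}.

Let $p(x,\xi)$ be the principal symbol of
\[
P=-D_0^2+A_1(x,D')D_0+A_2(x,D'),\qquad x=(x_0,x')\in\R^{1+n},
\]
hyperbolic with respect to $x_0$. After a conjugation we may take $A_1=0$. Suppose that $p$ vanishes exactly to second order on a manifold $\Sigma$ on which the symplectic form has constant rank, and let $F_p$ be the Hamilton map.

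If ${\rm Ker}\,F_p^2\cap{\rm Im}\,F_p^2\ne\{0\}$ throughout $\Sigma$, the absence of bicharacteristics tangent to $\Sigma$ is equivalent to the vanishing of a cubic invariant; see \cite{BB}, \cite{Ni04} and \cite[Chapter 3]{Ni17}. Transitions of the spectral type were studied in low codimension in \cite{BPP,Ni13,Ni14,Ni18}. The absence of tangent bicharacteristics appears there as a hypothesis for well-posedness, and \cite[Proposition 2.1]{Ni14} gives necessary conditions for it at simple transitions in codimension three.

In arbitrary codimension Bernardi and Nishitani \cite{BN25} found a normal form, with a function $\theta$ whose sign gives the type. In the notation of Section 2, their Proposition 4.1 produces a tangent bicharacteristic at a zero $\bro$ of $\theta$ if
\begin{equation}\label{old}
L\theta=0,\qquad g=0,\qquad \kappa^2-4L^2\theta>0\qquad\text{at }\bro .
\end{equation}
They also gave sufficient conditions for Ivrii's factorization, and they proved ill-posedness for a family of such operators in \cite{BN25b}.

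Here we replace \eqref{old} by an exact condition. If $L\theta(\bro)\neq0$, a tangent bicharacteristic always exists. If $L\theta(\bro)=0$, the relevant discriminant is
\[
\kappa^2-4L^2\theta+\tfrac89|g|^2,
\]
and we decide the question for either sign and at equality. The same theorem treats higher degeneracy. It gives a complete answer at each point for analytic symbols with purely imaginary spectrum, and a complete answer in open sets for all analytic symbols. The points it leaves undecided are described in Section 7.

The self-similar rescaling that we use comes from \cite[Chapter 3]{Ni17} and \cite{BN25}. We replace their formal series by Wa\.zewski's retraction argument. The main new part is the converse, which has to exclude oscillating solutions as well as those with a power behavior.

Section 2 recalls the normal form and Section 3 states the results. Section 4 puts the Hamilton system in a convenient form and proves a priori estimates. Existence is proved in Section 5 and nonexistence in Section 6. Section 7 contains examples.

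\section{Normal form}

We write $H_fg=\{f,g\}$, with $\{\xi_j,x_j\}=1$. By \cite[Proposition 2.1]{BN25}, near a point $\bro$ of spectral transition
\begin{equation}\label{nf}
p=-(\xi_0+\phi_1)(\xi_0-\phi_1)+\theta\phi_1^2+\sum_{j=2}^d\phi_j^2,\qquad \theta(\bro)=0 .
\end{equation}
Here $\theta$ and the $\phi_j$ are smooth functions of $(x,\xi')$. With $\phi_0=\xi_0$, the $d\phi_j$ are independent and $\Sigma=\{\phi_0=\dots=\phi_d=0\}$. For some even $r$ with $2\le r\le d$ we have on $\Sigma$
\begin{equation}\label{br}
\begin{gathered}
\{\xi_0-\phi_1,\phi_i\}=0,\qquad\{\phi_i,\phi_j\}=0\qquad(0\le i\le d,\ j>r),\\
\delta:=\{\phi_1,\phi_2\}\ne0,\qquad\{\phi_2,\phi_j\}=0\quad(3\le j\le r),\qquad
\det(\{\phi_i,\phi_j\})_{3\le i,j\le r}\ne0 .
\end{gathered}
\end{equation}
The spectrum of $F_p$ is purely imaginary exactly where $\theta\ge0$. We take \eqref{nf} and \eqref{br} as standing assumptions, with $x_0(\bro)=0$. Homogeneity will not be used.

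The vector fields $L=H_{\xi_0-\phi_1}$ and $H_{\phi_j}$, $j>r$, are tangent to $\Sigma$. Define on $\Sigma$
\[
\kappa=\frac{H_{\phi_2}^3p}{6\delta^2},\qquad g=(\{\phi_j,\theta\})_{r<j\le d},
\]
with $g=0$ if $r=d$. At a zero of $\theta$ one has
$\kappa=\{\{\xi_0-\phi_1,\phi_2\},\phi_2\}/\delta+\{\phi_2,\theta\}$.
This is the $\kappa$ of \cite{BN25} when $\theta$ is extended off $\Sigma$ as in their Lemma 3.1.

Let $\rho(t)=\exp(tL)\bro\in\Sigma$. Let $k_\theta,k_\kappa,k_g$ be the orders of vanishing at $t=0$, possibly infinite, of $\theta,\kappa,g$ along $\rho(t)$. Put
\[
q=\min\{k_\theta/2+1,\ k_\kappa+2,\ k_g+2\}\in\{3/2,\,2,\,5/2,\dots,\infty\}.
\]
If $q<\infty$, the limits
\[
a_\pm=\lim_{t\to\pm0}\frac{\theta(\rho(t))}{|t|^{2q-2}},\qquad
c_\pm=\lim_{t\to\pm0}\frac{\kappa(\rho(t))}{|t|^{q-2}},\qquad
g_\pm=\lim_{t\to\pm0}\frac{g(\rho(t))}{|t|^{q-2}}
\]
exist, and for each sign they are not all zero. We set
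\begin{equation}\label{Q}
Q_\pm(b)=q(3q-2)b^2-2c_\pm b+a_\pm-\frac{5q-2}{4q(2q-1)^2}\,|g_\pm|^2 .
\end{equation}

\section{Tangent bicharacteristics}

A bicharacteristic is an integral curve of $H_p$ in $\{p=0\}\setminus\Sigma$. On it $H_px_0=-2\xi_0\ne0$, so we parametrize it by $t=x_0$. We say that $\gamma$ \emph{reaches $\bro$ from the side $\pm$} if $\gamma(t)\to\bro$ as $t\to\pm0$. Consider the condition
\begin{equation}\tag{H}
L\theta=0\ \text{ at every zero of $\theta|_\Sigma$ near $\bro$.}
\end{equation}
It holds whenever $\theta|_\Sigma$ does not change sign.

\begin{thm}\label{main}
Let $q<\infty$, and assume that $q<3$ or that {\rm(H)} holds. Then a bicharacteristic reaches $\bro$ from the side $\pm$ if and only if $Q_\pm$ has a nonzero real root.

Every such bicharacteristic satisfies $\gamma(t)-\rho(t)=O(|t|^q)$, so it is tangent to $\Sigma$. For each nonzero real root $b$ there is one with $\xi_0(\gamma(t))/|t|^q\to\delta(\bro)b$.

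If $q=\infty$, {\rm(H)} holds, and $\theta$ and the $\phi_j$ are real analytic, then no bicharacteristic reaches $\bro$.
\end{thm}

\begin{cor}\label{c1}
If $L\theta(\bro)\ne0$, then $\bro$ is reached by a tangent bicharacteristic from the side on which $\theta(\rho(t))<0$, and only from that side.

If $L\theta(\bro)=0$ and $(L^2\theta,\kappa,g)(\bro)\ne0$, put
\[
\Delta=\big(\kappa^2-4L^2\theta+\tfrac89|g|^2\big)(\bro).
\]
Then a bicharacteristic reaches $\bro$ if and only if $\Delta\ge0$ and $(\Delta,\kappa(\bro))\ne(0,0)$.
\end{cor}
\begin{proof}
In the first case $q=3/2$ and $Q_\pm=15b^2/4\pm L\theta(\bro)$. In the second case $q=2$ and the roots of $Q_+=Q_-$ are $(\kappa(\bro)\pm\sqrt\Delta)/8$.
\end{proof}

\begin{cor}\label{c2}
Let the spectrum of $F_p$ be purely imaginary on $\Sigma$ near $\bro$. Assume that $k_\theta$ or $k_\kappa$ is finite, or that $\theta$ and the $\phi_j$ are real analytic. Then a bicharacteristic reaches $\bro$ if and only if $m=k_\kappa$ is finite and
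\[
\lim_{t\to0}\frac{\theta(\rho(t))}{t^2\kappa(\rho(t))^2}\le\frac1{(m+2)(3m+4)} .
\]
\end{cor}
\begin{proof}
Since $\theta\ge0$ on $\Sigma$, (H) holds and $|g|\le C\sqrt\theta$. Hence $q=\min\{k_\theta/2+1,m+2\}$. If $q<\infty$, then $g_\pm=0$ and $a_\pm\geq0$. A nonzero real root therefore exists exactly when $c_\pm\ne0$ and $c_\pm^2\ge q(3q-2)a_\pm$.
\end{proof}

\begin{cor}\label{c3}
Let $\theta$ and the $\phi_j$ be real analytic, and let $\mathcal O\subset\Sigma$ be an open set on which \eqref{br} holds. No bicharacteristic reaches a zero of $\theta$ in $\mathcal O$ if and only if, for every such zero $\rho$, one of the following holds along $\exp(tL)\rho$:
\begin{enumerate}
\item[\rm(i)] $\theta$, $\kappa$ and $g$ vanish identically;
\item[\rm(ii)] $\theta=at^{2m+2}+O(t^{2m+3})$ and $\kappa=ct^m+O(t^{m+1})$ for some integer $m\ge0$, with $c^2<(m+2)(3m+4)a$.
\end{enumerate}
\end{cor}
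\begin{proof}
Both sides of the equivalence imply (H) at all zeros, the first by Corollary \ref{c1}. So Theorem \ref{main} applies at each zero.

If $q=\infty$, then (i) holds and the point is not reached. If $q<\infty=k_\theta$, then $a_\pm=0$, so $Q_\pm$ has a nonzero real root, and (i) and (ii) both fail. If $k_\theta<\infty$, then $k_g\ge k_\theta/2$ by Lemma \ref{lemH} below, so $g_\pm=0$. In that case neither of $Q_\pm$ has a nonzero real root exactly when (ii) holds.
\end{proof}

No bicharacteristic reaches a point with $\theta>0$ \cite{Iv}, and those which reach a point with $\theta<0$ are transversal to $\Sigma$ \cite{KN}. Thus Corollary \ref{c3} characterizes the absence of all tangent bicharacteristics.

\section{The Hamilton system}

The following three changes preserve \eqref{nf} and \eqref{br} and map bicharacteristics to bicharacteristics.
\begin{itemize}
\item Replacing $\phi_2$ by $-\phi_2$ changes the signs of $\delta$ and $\kappa$.
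\item Replacing $\phi_j,\theta$ by $e^{-1}\phi_j(x,e\xi')$, $\theta(x,e\xi')$, with real $e\neq0$, divides $\delta$ and $\xi_0$ by $e$. It preserves $\theta,\kappa,g$.
\item Replacing $x$ by $-x$ exchanges the two sides and changes the signs of $\delta,\kappa,g$.
\end{itemize}
It therefore suffices to treat $\delta(\bro)=1$, the side $+$, and bicharacteristics on which $v:=\xi_0>0$. We write $a,c,Q$ for $a_+,c_+,Q_+$. From now on $t>0$ is small. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for $A\lesssim B\lesssim A$.

\subsection{Adapted coordinates}

We use symplectic coordinates centered at $\bro$. They consist of positions $t,w\in\R$, $y\in\R^{d-r}$, their momenta $\lambda,u,\eta$, and two further symplectic blocks $f\in\R^{r-2}$ and $z$. Put $\mu=(t,y,z)$ and $N=(w,\eta,f)$. By $O_k$ we denote a smooth function, independent of $\lambda$, that vanishes to order $k$ at $u=N=0$.

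\begin{lem}\label{coord}
The coordinates can be chosen so that $t=x_0$, $\Sigma=\{\lambda=u=N=0\}$ and
\begin{equation}\label{p}
\begin{gathered}
p=-\lambda^2-2\lambda(\hat u+O_2)+\Theta(\mu)\hat u^2+K(\mu)u^3+B+u^4O_0+N\cdot O_2,\\
\hat u=u+\beta(\mu)\cdot f,\qquad B=\delta(\mu)^2w^2+|E(\mu)\eta|^2+|C(\mu)f|^2 .
\end{gathered}
\end{equation}
Here $E(0)$ is the identity and $C$ is invertible. On $\Sigma$ we have $L=\dif_t$, $\theta=\Theta$ and $g=E\Theta_y$, and $\kappa+\delta K$ is a smooth multiple of $\Theta$.
\end{lem}
\begin{proof}
Take $t=x_0$, $\lambda=\xi_0-\phi_1$, and further coordinates that are constant along $L$. Since $L$ is tangent to $\{\phi_1=\dots=\phi_d=0\}$, we get $\Sigma=\{\lambda=0\}\times\R_t\times S$ with $S\subset T^*\R^n$.

By \eqref{br} the matrix $(\{\phi_i,\phi_j\})_{1\le i,j\le r}$ is invertible, so the symplectic form has constant rank on $S$. By the normal form of such submanifolds \cite[Theorem 21.2.4]{Ho85} we can arrange $S=\{\zeta=\eta=0\}$, where $\zeta=(w,u,f)$. For $j>r$ the field $H_{\phi_j}$ is tangent to $\Sigma$, so $(\phi_j)_{j>r}=E\eta+O_2$. A linear change of $(y,\eta)$ makes $E(0)$ the identity.

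Let $\tilde w=\phi_2/\delta$. Add to $\phi_1$ a combination of $\phi_3,\dots,\phi_r$ so that the result $\tilde u$ commutes with these functions on $\Sigma$. Choose combinations $\tilde f$ of $\phi_3,\dots,\phi_r$ whose brackets on $\Sigma$ are canonical. Then $\tilde\zeta=(\tilde w,\tilde u,\tilde f)$ has canonical brackets on $\Sigma$. Hence
\[
\tilde\zeta=S_1(\mu)\zeta+S_2(\mu)\eta+O_2
\]
with $S_1$ symplectic, and we may assume that $S_1(0)$ is the identity.

Consider the time-one flow of a Hamiltonian $\langle s_1(\mu)\zeta,\zeta\rangle+\langle s_2(\mu)\eta,\zeta\rangle$. It fixes $t$ and every point of $\Sigma$, and it changes $\lambda$ and $\eta$ by $O_2$. To first order it acts on $\zeta$ as the linear flow with $\mu$ and $\eta$ frozen. By the inverse function theorem we can choose $s_1,s_2$ so that this action is $S_1\zeta+S_2\eta$. In the resulting coordinates
\[
\xi_0-\phi_1=\lambda+O_2,\quad\phi_1=\hat u+O_2,\quad\phi_2=\delta w+O_2,\quad(\phi_j)_{3\le j\le r}=Cf+O_2 .
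\]
Substitution in \eqref{nf} gives \eqref{p}.

Finally, along $s\mapsto\exp(sH_{\phi_2})\rho$ with $\rho\in\Sigma$, we have $u=-\delta s+O(s^2)$ and $\lambda=O(s^3)$, while $N$ and $\mu-\mu(\rho)$ are $O(s^2)$. There $p=\Theta(\rho)\hat u^2-K\delta^3s^3+O(s^4)$, which gives the assertion on $\kappa$.
\end{proof}

We have $v=-\dif_\lambda p/2=\lambda+\hat u+O_2$. On a bicharacteristic, \eqref{nf} gives $|\lambda|+|u|+|N|\lesssim v$, and $p=0$ reads
\begin{equation}\label{shell}
2\lambda v=\lambda^2+B+\Theta\hat u^2+Ku^3+O(v^4+v^2|N|).
\end{equation}
The derivative in $t$ along the curve is $F'=-\{p,F\}/(2v)$. Put $\cR=|\lambda|+|N|^2/v+|\Theta|v+v^3$. From \eqref{p} we obtain
\begin{equation}\label{ham}
\begin{aligned}
u'&=\delta^2w/v+O(v),\qquad y'=-{}^t\!EE\eta/v+O(v),\\
w'&=(\lambda-\Theta\hat u-\tfrac32Ku^2)/v+O(|\lambda|+|N|+v^2),\\
\lambda'&=(\Theta_t\hat u^2+K_tu^3)/(2v)+O(\cR),\\
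\eta'&=\Theta_y\hat u^2/(2v)+O(v^2+\cR).
\end{aligned}
\end{equation}
Let $h(t)=\Theta_z(t,0,0)$. With a constant skew matrix $J$, we also have
\begin{gather}
\label{z} z'=\frac{\hat u^2}{2v}Jh(t)+O\big(v(|y|+|z|+v)+\cR\big),\qquad|z'|\lesssim v,\\
\label{v}|v'|+|f'|\lesssim(|\lambda|+|N|)/v+|\Theta|+v .
\end{gather}
The variables $f$ oscillate rapidly, and the next lemma gives a better bound for them.

\begin{lem}\label{fast}
Put $e=|\lambda|+|\Theta|v+v^2$. Along a bicharacteristic near $\bro$, for $t_1<t$,
\[
|f(t)|\lesssim|f(t_1)|+e(t_1)+e(t)+\int_{t_1}^t\big(e+|N|+|\Theta'|v\big)\,ds .
\]
\end{lem}
\begin{proof}
Let $X=(\lambda,u,N)$. Then
\[
H_pX=\mathcal L(\mu)X+\ell(\mu)u^2+O\big(v(|\lambda|+|N|+v^2)\big),
\]
where the linear flow of $\mathcal L(\mu)$ preserves the quadratic part $p_2(\mu;X)$ of \eqref{p}.

Regard $\Theta$ as an independent parameter in $\mathcal L$. For $\Theta=0$, the matrix $\mathcal L$ is invertible on the $f$-space and nilpotent on the quotient by it. The corresponding spectral projection is
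\[
\Pi_0X=f-({}^tCC)^{-1}\beta\lambda,
\]
with the other components zero. For small $\Theta$ it continues to a smooth spectral projection $\Pi=\Pi_0+\Theta\Pi_1$. On the range of $\Pi$, $\mathcal L$ is invertible and $p_2$ is positive definite.

Put $\hat f=\Pi X+u^2\mathcal L^{-1}\Pi\ell$, so that $\hat f=f+O(e)$. Since $\mu'=O(1)$ and $uu'=O(|N|+v^2)$,
\[
\hat f'=-\mathcal L\hat f/(2v)+O(e+|N|+|\Theta'|v).
\]
The first term does not contribute to the derivative of $p_2(\mu;\hat f)\approx|\hat f|^2$. Hence the derivative of $p_2(\mu;\hat f)^{1/2}$ is $O(e+|N|+|\Theta'|v)$, and we integrate.
\end{proof}

\subsection{The role of (H)}

\begin{lem}\label{lemH}
Let $q<\infty$, and assume that $q<3$ or that {\rm(H)} holds. Then
\begin{equation}\label{V}
|h(t)\cdot Jh(s)|+t|h'(t)\cdot Jh(s)|\lesssim t^{q-5/2},\qquad 0\le s\le t .
\end{equation}
If {\rm(H)} holds and $k_\theta<\infty$, then $k_g\ge k_\theta/2$. In the analytic case, with {\rm(H)} and $q=\infty$, the left side of \eqref{V} vanishes.
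\end{lem}
\begin{proof}
The estimate is trivial for $q\le5/2$. Assume (H). Write $Y=(y,z)$, and let $l$ be the order of vanishing of $\Theta_Y(t,0)$.

If $l\ge k_\theta/2$, then $k_g\ge k_\theta/2$ and $l\ge q-1$, and all the assertions follow.

Suppose that $2l<k_\theta$. Choose a vector $Y_0$ with $\Theta_Y(t,0)\cdot Y_0=t^l+O(t^{l+1})$. The function
\[
t^{-2l-1}\Theta(t,t^{l+1}\tau Y_0)
\]
is smooth in $(t,\tau)$, and at $t=0$ it equals $\tau$ plus a constant. So there is a smooth $\psi(t)=O(t^{l+1})$ with $\Theta(t,\psi(t)Y_0)=0$. At these zeros $\Theta_Y\cdot Y_0=t^l(1+O(t))$, and $\Theta_t=0$ by (H). Hence $\psi'=0$, so $\psi=0$ and $\Theta(t,0)\equiv0$. In particular $k_\theta=\infty$.

Near $(t,0)$, for small $t>0$, the zero set of $\Theta$ is then a smooth hypersurface. By (H) it is invariant under translation in $t$. Therefore $\Theta_Y(t,0)$ stays on a fixed line, and so do $h$ and $h'$. Since $J$ is skew, the left side of \eqref{V} vanishes.
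\end{proof}

We record a consequence of Taylor's formula. At points where
\begin{equation}\label{small}
|y|\lesssim t^q,\qquad|z|\lesssim t^{q+1},\qquad|h\cdot z|+t|h'\cdot z|\lesssim t^{2q-3/2},
\end{equation}
we have
\begin{equation}\label{exp}
\begin{aligned}
\Theta&=at^{2q-2}+t^{q-2}g_+\cdot y+O(t^{2q-3/2}),\\
t\Theta_t&=(2q-2)at^{2q-2}+(q-2)t^{q-2}g_+\cdot y+O(t^{2q-3/2}),\\
(\Theta_y,K,tK_t)&=t^{q-2}\big(g_+,-c,-(q-2)c\big)+O(t^{q-3/2}).
\end{aligned}
\end{equation}

\subsection{A priori estimates}

\begin{prop}\label{apr}
Under the hypotheses of Theorem \ref{main}, let $\gamma$ reach $\bro$, and put $I(t)=\int_0^tv\,ds$. Then $q<\infty$, \eqref{small} and \eqref{exp} hold on $\gamma$, and
\[
v\lesssim t^q,\qquad|N|\lesssim t^{2q-1},\qquad|\lambda|\lesssim t^{2q-3}I,\qquad
\int_0^t\frac{|\lambda|+|N|}v\,ds\lesssim t^q .
\]
\end{prop}
\begin{proof}
Put $\bar v=\sup_{(0,t]}v$ and
\[
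\Omega(t)=\sup_{(0,t]}\big(|\Theta|+|K|v+v^2\big)+t\sup_{(0,t]}\big(|\Theta_t|+|K_t|v\big),
\]
the functions being evaluated on $\gamma$. The function $\Omega$ is positive and nondecreasing, and it tends to $0$ with $t$. The following estimates hold on $(0,t]$, with $\Omega=\Omega(t)$.

By \eqref{shell},
\begin{equation}\label{coer}
C^{-1}(\lambda^2+|N|^2)\le\lambda v+C\Omega v^2 .
\end{equation}
Thus $\cR\lesssim|\lambda|+\Omega v$ and $|\lambda'|\lesssim|\lambda|+\Omega v/t$. Gronwall's inequality gives
\[
|\lambda|\lesssim\Omega I(t)/t\le\Omega\bar v .
\]
Now \eqref{coer} gives $|\lambda|+|N|\lesssim(\Omega\bar vv)^{1/2}$, and \eqref{v} gives $|(v^{3/2})'|\lesssim(\Omega\bar v)^{1/2}$. Integrating, we find
\[
\bar v\lesssim t\sqrt\Omega,\qquad |N|\lesssim t\Omega .
\]

It follows that $w'=\lambda/v+O(\Omega)$. Dividing \eqref{coer} by $v^2$ and integrating, we get
\[
\int_0^t\frac{\lambda^2+|N|^2}{v^2}\,ds\lesssim|w(t)|+t\Omega\lesssim t\Omega .
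\]
Hence $\int_0^t(|\lambda|+|N|)v^{-1}ds\lesssim t\sqrt\Omega$. The equations for $y$ and $z$ give $|y|\lesssim t\sqrt\Omega$ and $|z|\lesssim t^2\sqrt\Omega$. The remainder in \eqref{z} is therefore $O(\Omega)$. Integrating \eqref{z} and using \eqref{V}, we obtain
\[
|h(t)\cdot z(t)|+t|h'(t)\cdot z(t)|\lesssim t^{q-1/2}\sqrt\Omega+t\Omega .
\]

Expand $\Theta,\Theta_t$ to first order in $(y,z)$, and $K,K_t$ to order zero. Since $q\geq 3/2$, the definition of $q$ and the bounds above give
\[
\Omega\lesssim t^{2q-2}+t^{q-1}\sqrt\Omega+t\Omega .
\]
So $\Omega\lesssim t^{2q-2}$, which proves all the estimates.

In the analytic case with $q=\infty$, the functions $\Theta,\Theta_y,K$ vanish at $(t,0,0)$, and so does the left side of \eqref{V}. The same argument gives $\Omega\lesssim t\Omega$, which is impossible.
\end{proof}

This proves the estimate $\gamma(t)-\rho(t)=O(|t|^q)$ and the last assertion of Theorem \ref{main}.

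\section{Existence}

Let $b>0$ be a root of $Q$. On the sheet $\{p=0,\ v>0\}$ the coordinate $\lambda$ is a function of the others. Put $D=t\,d/dt$ and
\[
X=(U,W,Y,H)=(t^{-q}u,\ t^{1-2q}w,\ t^{-q}y,\ t^{1-2q}\eta).
\]
Consider the autonomous system $DX=\mathcal G(X)$ given by
\begin{equation}\label{model}
\begin{aligned}
DU&=-qU+W/U,\\
DW&=-(2q-1)W+\frac{W^2+|H|^2}{2U^2}-\frac{a+g_+\cdot Y}2+cU,\\
DY&=-qY-H/U,\\
DH&=-(2q-1)H+g_+U/2 .
\end{aligned}
\end{equation}
At the point
\[
X_0=\Big(b,\ qb^2,\ -\frac{g_+}{2q(2q-1)},\ \frac{bg_+}{2(2q-1)}\Big)
\]
the right side of the second equation is $-Q(b)/2$, and the other three vanish. So $X_0$ is an equilibrium.

Fix a small $T>0$. Consider a bicharacteristic that starts at a time $t_1<T$ with $f=z=0$. We claim that, as long as $t\le T$ and $X$ stays in a small fixed neighborhood of $X_0$,
\begin{equation}\label{pert}
f=O(t^{2q-1/2}),\qquad z=O(t^{q+1}),\qquad DX=\mathcal G(X)+O(t^{1/2}),
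\end{equation}
uniformly in $t_1$.

By continuity we may prove this assuming $|f|\le t^{2q-1}$ and $|z|\le t^q$, since \eqref{pert} improves both bounds. Then $v\approx u\approx t^q$ and $|\Theta|\lesssim t^{2q-2}+t^q$. As $2v-\lambda\ge v$, \eqref{shell} gives $\cR\lesssim t^{3q-2}+t^{2q}$. The remainder in \eqref{z} is thus $O(t^{2q-2})$. Integrating \eqref{z} from $t_1$ and using \eqref{V}, we get \eqref{small}, and hence \eqref{exp}.

It follows that $\lambda=O(t^{3q-2})$, that $v=u(1+O(t^{1/2}))$, and that $\Theta'=O(t^{2q-3}+t^q)$. Lemma \ref{fast} now gives $f=O(t^{2q-1/2})$. Eliminating $\lambda$ from \eqref{ham} by means of \eqref{shell} gives the last part of \eqref{pert}.

Let $A=d\mathcal G(X_0)$. Choose $\epsilon\in(0,1/2)$ that is not the real part of an eigenvalue of $A$. While $\Xi=t^{-\epsilon}(X-X_0)$ is bounded, it satisfies
\[
D\Xi=(A-\epsilon)\Xi+O(t^\epsilon+t^{1/2-\epsilon}).
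\]
Split $\Xi=\Xi_++\Xi_-$ along the expanding and contracting subspaces of $A-\epsilon$. Choose Euclidean norms for which $\pm\langle(A-\epsilon)\Xi_\pm,\Xi_\pm\rangle$ is positive definite. If $T$ is small, a solution can leave the box $\{\|\Xi_+\|\le1,\ \|\Xi_-\|\le1\}$ for $t\leq T$ only through $\|\Xi_+\|=1$, and it does so transversally.

Take initial data with $\Xi_-(t_1)=0$ and $\|\Xi_+(t_1)\|\le1$. If all these solutions left the box before $T$, the value of $\Xi_+$ at exit would define a retraction of a ball onto its boundary. So one of them stays in the box on $[t_1,T]$.

Let $t_1\to0$ along a sequence for which the data at $T$ converge. The limiting bicharacteristic stays in the box and satisfies \eqref{pert} on $(0,T]$. It reaches $\bro$, with $v/t^q\to b$. This proves the existence part of Theorem \ref{main}.

\section{Nonexistence}

Assume that $Q$ has no nonzero real root and that $\gamma$ reaches $\bro$. Proposition \ref{apr} applies to $\gamma$. We derive a contradiction.

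\subsection{Case that $g_+=0$}

Here $(a,c)\ne0$, so $Q$ is bounded below on $\R$ by a positive constant. The functions
\[
V=t^{-q}v,\qquad U=t^{-q}u,\qquad W=t^{1-2q}w,\qquad M=2t^{2-3q}\lambda
\]
are bounded. Put
\begin{gather*}
Z=W-qV^2,\qquad\Gamma=t^{2-3q}\big(\lambda^2+|E\eta|^2+|Cf|^2\big)/v,\\
\cN=V+Z^2/V+\Gamma\approx V+W^2/V+\Gamma,\qquad
\varepsilon(t)=t^{1/2}+(|\lambda|+|N|)/v .
\end{gather*}
The function $\varepsilon$ is bounded. By the integral estimate in Proposition \ref{apr}, $\int_0\varepsilon\,dt/t<\infty$.

Both $u-v$ and $\hat u-v$ are $O(|\lambda|+|N|+v^2)$. They are therefore $O(\varepsilon v)$, and also $O(t^{q+1/2}\cN)$. So \eqref{shell} and \eqref{exp} give
\begin{equation}\label{M}
M=W^2/V+\Gamma+aV-cV^2+O(t^{1/2}\cN).
\end{equation}
Write $\equiv$ for equality modulo $O(\varepsilon\cN)$. From \eqref{ham},
\begin{align*}
DM&\equiv-(3q-2)M+(2q-2)aV-(q-2)cV^2,\\
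D(UW)&\equiv-(3q-1)VW+W^2/V+M/2-aV+\tfrac32cV^2,\\
D(U^3)&\equiv-3qV^3+3VW .
\end{align*}
Define
\[
\Phi=M-2qUW+\tfrac23q(3q-1)U^3,\qquad\Psi=UW-qU^3 .
\]
Using \eqref{M} we find $\Psi=O(\cN)$ and
\begin{align*}
\Phi&=Z^2/V+\Gamma+\int_0^VQ(b)\,db+O(t^{1/2}\cN),\\
D\Phi&\equiv-(6q-2)Z^2/V-(4q-2)\Gamma,\\
D\Psi&\equiv\tfrac32Z^2/V-(3q-1)VZ+\tfrac12\Gamma-\tfrac12VQ(V).
\end{align*}
For small fixed $\alpha>0$, the function $F=\Phi+\alpha\Psi$ therefore satisfies $F\approx\cN>0$ and
\[
D\log F\le-\alpha'+C\varepsilon
\]
with some $\alpha'>0$. Hence $F\to\infty$ as $t\to0$. This is impossible, because $F$ is a polynomial in the bounded functions $U,W,M$.

\subsection{Case that $g_+\ne0$}

Since $Q$ has no nonzero real root, $a>0$. Thus $k_\theta=2q-2$ and $k_g=q-2<k_\theta/2$. By Lemma \ref{lemH}, (H) fails, so $q<3$. As $k_g$ is an integer, $q=2$. With $G=|g_+|$, the assumption on $Q$ implies
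\begin{equation}\label{aG}
9a\ge G^2,\qquad\text{and }c=0\text{ if equality holds.}
\end{equation}

By Proposition \ref{apr} and \eqref{coer}, $|\lambda|\lesssim tI$ and $|N|^2\lesssim tIv+t^2v^2$. Since $\hat u^2/v=v+O(|\lambda|+v^2)$, integration of the equation for $\eta$ gives
\[
\eta=g_+I/2+O(t^{1/2}I).
\]
Hence $I^2\lesssim tIv+t^2v^2$, that is, $I\lesssim tv$. It follows that $|\lambda|\lesssim t^2v$, $|N|\lesssim tv$ and $\Theta'=O(t)$. Lemma \ref{fast}, with $t_1\to0$, gives $|f|\lesssim t^2v$. So $u=v(1+O(t^2))$, and we may redefine $I=\int_0^tu\,ds$.

In this subsection put $M=2\lambda$, $P=w/u$ and $\vartheta=at^2+g_+\cdot y$. We have
\[
I/t\lesssim u\lesssim t^2,\qquad|P|\lesssim t,\qquad|M|\lesssim tI .
\]
Equations \eqref{shell} and \eqref{ham} become
\begin{equation}\label{red}
\begin{gathered}
u'=P+O(t^2),\qquad w'=\frac M{2u}-\vartheta+\tfrac32cu+O(t^{5/2}),\\
M'=(2at+O(t^{3/2}))u,\qquad\vartheta'=2at-\frac{G^2I}{2u}+O(t^{3/2}),\\
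\frac Mu=P^2+\frac{G^2I^2}{4u^2}+\vartheta-cu+O(t^{5/2}).
\end{gathered}
\end{equation}

We first study the times at which $I$ is much smaller than $t^3$. Let $\omega>0$ solve $2\omega^2+G\omega=2a$, and put $\alpha_*=G/(2\omega)$. By \eqref{aG}, $\alpha_*\le3$, with equality only if $9a=G^2$.

\begin{lem}\label{avg}
{\rm(i)} If $t_k\to0$ and $I(t_k)/t_k^3\to0$, then $t_ku(t_k)/I(t_k)$ is bounded.

{\rm(ii)} If $\alpha\ge3$ and $\alpha>\alpha_*$, then $\liminf_{t\to0}I/t^\alpha>0$.
\end{lem}
\begin{proof}
Let $t_k$ be as in (i). As functions of $s=t/t_k\in(0,1]$, put
\[
I_k=\frac I{I(t_k)},\qquad u_k=\frac{dI_k}{ds},\qquad M_k=\frac M{t_kI(t_k)},\qquad\vartheta_k=\frac\vartheta{t_k^2}.
\]
The functions $u/t_k^2$ are uniformly Lipschitz in $s$, and their integrals tend to $0$. So they tend to $0$ uniformly, and so does $w/t_k^3$. The $\vartheta_k$ are uniformly Lipschitz. Along a subsequence they converge uniformly to a function $\bar\vartheta$ with $\bar\vartheta(0)=0$.

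The equations for $w$ and $\vartheta$ give the weak-$*$ limits
\[
\frac{M_k}{u_k}\rightharpoonup2\bar\vartheta,\qquad
\frac{GI_k}{2u_k}\rightharpoonup\frac{2as-\bar\vartheta'}G .
\]
By the last equation of \eqref{red} and convexity, $(2as-\bar\vartheta')^2\le G^2\bar\vartheta$. Thus $\bar\vartheta\ge0$ and $\bar\vartheta'\ge2as-G\bar\vartheta^{1/2}$. The right side is decreasing in $\bar\vartheta$, and $\omega^2s^2$ solves the corresponding equation. By comparison, $\bar\vartheta\ge\omega^2s^2$.

The last equation of \eqref{red} also gives $u_k(\vartheta_k+o(1))\le M_k\lesssim sI_k$. So on each compact subset of $(0,1]$, for large $k$,
\[
u_k\approx I_k/s,\qquad M_k\approx sI_k .
\]
Taking $s=1$ proves (i).

Along a further subsequence, $I_k$ and $M_k$ converge locally uniformly on $(0,1]$ to positive, locally Lipschitz functions $\bar I$ and $\bar M$. Then $1/u_k\rightharpoonup2\bar\vartheta/\bar M$ locally. By \eqref{red},
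\[
(uw)'=\tfrac32M-\frac{G^2I^2}{4u}-2\vartheta u+\tfrac52cu^2+O(t^{5/2}u).
\]
Also $uw/(t_k^2I(t_k))=u_kw/t_k^3\to0$ locally uniformly. Passing to the limit, we obtain
\begin{equation}\label{lim}
\bar M'=2as\bar I',\qquad
\bar\vartheta'=2as-\frac{G^2\bar I\bar\vartheta}{\bar M},\qquad
\bar I'=\frac{3\bar M}{4\bar\vartheta}-\frac{G^2\bar I^2}{4\bar M}.
\end{equation}
Differentiation shows that the adiabatic invariant
\[
\mathcal J=(\bar M^2-G^2\bar I^2\bar\vartheta)\,\bar\vartheta^{-3/2}
\]
is constant. Moreover $|\mathcal J|\lesssim\bar I^2/s$.

Suppose now that (ii) fails. For $\epsilon_k\to0$ choose $t_k'$ at which $I/t^\alpha\le\epsilon_k^2$. Let $t_k$ be the first later time at which $I/t^\alpha=\epsilon_k$. Then $t_k\to0$ and $I(t_k)/t_k^3\to0$, so the above applies.

We have $I_k(s)\le s^\alpha$ on $[t_k'/t_k,1]$, and $I_k(t_k'/t_k)\le\epsilon_k$. Since $\bar I>0$, this forces $t_k'/t_k\to0$ along the subsequence. Hence $\bar I\le s^\alpha$ on $(0,1]$, and letting $s\to0$ gives $\mathcal J=0$.

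So $\bar M=G\bar I\bar\vartheta^{1/2}$. The second equation of \eqref{lim} gives $\bar\vartheta=\omega^2s^2$, and the third gives $\bar I=s^{\alpha_*}$. This contradicts $\bar I\le s^\alpha$.
\end{proof}

We now use $\sigma=\log I$ as the independent variable and denote $d/d\sigma$ by a dot. Put
\[
\tau=\frac t{I^{1/3}},\quad\su=\frac u{I^{2/3}},\quad\sm=\frac M{I^{4/3}},\quad
\sP=\frac P{I^{1/3}}-\frac23\su^2,\quad\sS=2a\tau-\frac43\sm .
\]
By Lemma \ref{avg}(ii), $t^{3+\epsilon}\lesssim I\lesssim t^3$ for every $\epsilon>0$. The functions $\su^{\pm1},\sm,\sP,\sS$ are bounded by a constant times a power of $\tau$. So they and $\tau$ are $O(e^{\epsilon|\sigma|})$ for every $\epsilon>0$. Up to errors $O(e^{\sigma/7})$, \eqref{red} becomes
\begin{equation}\label{mech}
\dot\su=\frac\sP\su,\qquad\dot\sP=-\frac53\sP-\frac{\dif_\su\cV}{2\su},\qquad
\dot\sm=\sS,\qquad\dot\sS=-\frac53\sS-2a\,\dif_\sm\cV,
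\end{equation}
where
\[
\cV=\frac{\su^4}9-c\su+\frac{G^2}{4\su^2}-\frac\sm\su+\frac{\sm^2}{9a}.
\]
At a critical point of $\cV$ with $\su>0$ one has $\sm=9a/(2\su)$ and $Q(\su^3/9)=0$. So there is no such point. The energy $\cE=\sP^2+\sS^2/(4a)+\cV$ satisfies
\begin{equation}\label{E}
\dot\cE=-\tfrac{10}3\big(\sP^2+\sS^2/(4a)\big)+O(e^{\sigma/8}).
\end{equation}

Suppose first that $\tau$ is bounded along a sequence $\sigma_k\to-\infty$. At these times $(\su,\sP,\sm,\sS)$ lies in a compact subset of $\{\su>0\}$. By \eqref{E}, $\sP$ and $\sS$ are square integrable near $-\infty$. A subsequence of the translates by $\sigma_k$ then converges, on a fixed interval, to an exact solution of \eqref{mech} with $\sP=\sS=0$. This gives a critical point of $\cV$, a contradiction.

Therefore $\tau\to\infty$. By Lemma \ref{avg}(ii) we must have $\alpha_*=3$, so $9a=G^2$ and $c=0$. By Lemma \ref{avg}(i), $\su\approx1/\tau\to0$ and $\su\sm$ is bounded. Now
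\[
\cV=\su^4/9+\chi^2,\qquad\chi=G/(2\su)-\sm/G,
\]
and $\su\chi$ is bounded.

We have $\cE\ge\su^4/9\gtrsim e^{\sigma/16}$. By \eqref{E}, $\cE(\sigma)\ge\cE(\sigma_0)-Ce^{\sigma_0/8}$ for $\sigma\le\sigma_0$. Taking $\sigma_0$ very negative, we see that $\cE$ is bounded below by a positive constant. Hence $\cE\approx\sP^2+\sS^2+\chi^2$ near $-\infty$.

Up to negligible errors, \eqref{mech} gives
\[
\dot\sP=-\frac53\sP-\frac29\su^2+\frac{G\chi}{2\su^3},\qquad
\dot\chi=-\frac{G\sP}{2\su^3}-\frac\sS G .
\]
It follows that
\[
\frac d{d\sigma}(\su^3\chi\sP)=\frac G2\chi^2+O(\sP^2+\sS^2)+o(\cE).
\]
For small fixed $\epsilon>0$, the function $\cE_1=\cE-\epsilon\su^3\chi\sP$ thus satisfies $\cE_1\approx\cE$ and $\dot\cE_1\le-\epsilon'\cE_1$, with $\epsilon'>0$. So $\cE$ grows exponentially as $\sigma\to-\infty$. This contradicts the subexponential bounds above and completes the proof of Theorem \ref{main}.\qed

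\section{Examples and remaining cases}

We work near $x=0$, $\xi=e_n$, with $n\ge3$. First let
\[
p=-\xi_0^2+(\xi_1+x_0\xi_n)^2+x_1^2\big(1+x_0^mx_1+ax_0^{2m+2}\big)\xi_n^2 .
\]
Take $\phi_1=-x_1\xi_n$ and $\phi_2=\xi_1+x_0\xi_n$. On $\Sigma$ we have $\theta=ax_0^{2m+2}$ and $\kappa=x_0^m$. A tangent bicharacteristic at $\bro$ exists if and only if
\[
a\le\frac1{(m+2)(3m+4)}.
\]
For $m=0$ the strict inequality was shown to be sufficient in \cite{BN25}.

Next let
\[
p=-\xi_0^2+(1+ax_0^2+x_2)\xi_1^2+(x_0+x_1)^2\xi_n^2+\xi_2^2 .
\]
Here $\kappa=0$ and $|g|=1$. A tangent bicharacteristic at $\bro$ exists if and only if $a<1/9$. For $0<a<1/9$ it exists although $\kappa^2-4L^2\theta<0$.

The last example shows that (H) cannot be dropped for all $q$. Let
\[
p=-\xi_0^2+(1+\theta)\xi_1^2+(x_0+x_1)^2\xi_n^2,\qquad\theta=ax_0^6+x_2+x_0\xi_2/\xi_n .
\]
For $a>0$ we have $q=4$ and $Q_\pm=40b^2+a$, which has no real root. Fix $\xi_n=1$ and put
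\[
U=\xi_1/t^4,\qquad W=(x_0+x_1)/t^7,\qquad Z_1=x_2/t^6,\qquad Z_2=\xi_2/t^5 .
\]
On the sheet where $\xi_0$ has the sign of $\xi_1$, the Hamilton system is, up to $O(t)$,
\begin{gather*}
DU=-4U+\frac WU,\qquad DW=-7W+\frac{W^2}{2U^2}-\frac{a+Z_1+Z_2}2,\\
DZ_1=-6Z_1-\frac U2,\qquad DZ_2=-5Z_2+\frac U2 .
\end{gather*}
It has an equilibrium with $U=b\neq0$ whenever $40b^2+b/60+a=0$. For $0\le a<1/576000$ the retraction argument of Section 5 therefore gives a bicharacteristic that reaches $\bro$. With $a=0$ we have $q=\infty$, so the last assertion of Theorem \ref{main} also needs (H).

Two kinds of points are not decided by Theorem \ref{main}. The first are those where $q\ge3$ and (H) fails. By Corollary \ref{c1} they are limits of points reached by tangent bicharacteristics, so they do not affect the question in open sets. The second, for non-analytic symbols, are those where $\theta$, $\kappa$ and $g$ are all flat along $\rho(t)$.

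\begin{thebibliography}{99}
\bibitem{BB} E. Bernardi and A. Bove, Geometric results for a class of hyperbolic operators with double characteristics, Comm. Partial Differential Equations 13 (1988), 61--86.
\bibitem{BN08} E. Bernardi and T. Nishitani, On the Cauchy problem for non-effectively hyperbolic operators, the Gevrey 5 well-posedness, J. Anal. Math. 105 (2008), 197--240.
\bibitem{BN25} E. Bernardi and T. Nishitani, Geometric results for hyperbolic operators with spectral transition of the Hamilton map, arXiv:2505.21078.
\bibitem{BN25b} E. Bernardi and T. Nishitani, Notes on tangent bicharacteristics and ill-posedness of the Cauchy problem, arXiv:2506.08481.
\bibitem{BPP} E. Bernardi, C. Parenti and A. Parmeggiani, The Cauchy problem for hyperbolic operators with double characteristics in presence of transition, Comm. Partial Differential Equations 37 (2012), 1315--1356.
\bibitem{Ho77} L. H\"ormander, The Cauchy problem for differential equations with double characteristics, J. Analyse Math. 32 (1977), 118--196.
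\bibitem{Ho85} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, 1985.
\bibitem{Iv} V. Ja. Ivrii, Correctness of the Cauchy problem for nonstrictly hyperbolic operators III. The energy integral, Trudy Moskov. Mat. Ob\v s\v c. 34 (1977), 151--170.
\bibitem{IP} V. Ja. Ivrii and V. M. Petkov, Necessary conditions for the correctness of the Cauchy problem for non-strictly hyperbolic equations, Uspehi Mat. Nauk 29 (1974), 3--70.
\bibitem{KN} G. Komatsu and T. Nishitani, Continuation of bicharacteristics for effectively hyperbolic operators, Publ. RIMS 28 (1992), 885--911.
\bibitem{Ni04} T. Nishitani, Non-effectively hyperbolic operators, Hamilton map and bicharacteristics, J. Math. Kyoto Univ. 44 (2004), 55--98.
\bibitem{Ni13} T. Nishitani, On the Cauchy problem for noneffectively hyperbolic operators, a transition case, in Studies in Phase Space Analysis with Applications to PDEs, Birkh\"auser, 2013.
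\bibitem{Ni14} T. Nishitani, On the Cauchy problem for hyperbolic operators with double characteristics, a transition case, in Fourier Analysis, Trends in Mathematics, Birkh\"auser, 2014.
\bibitem{Ni17} T. Nishitani, Cauchy Problem for Differential Operators with Double Characteristics, Lecture Notes in Math. 2202, Springer, 2017.
\bibitem{Ni18} T. Nishitani, On the Cauchy problem for differential operators with double characteristics, a transition from non-effective to effective characteristics, Publ. RIMS 54 (2018), 317--349.
\end{thebibliography}

\end{document}
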